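\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Conservative Bidders and the Declining Price Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prices of identical objects sold in sequence tend to fall, although they form
a martingale in the benchmark model. We show that falling prices require no
change to that model's preferences, prior, or auction rules. It is enough that
bidders learn too little from past prices. For a class of conservative
updating rules, we find the unique symmetric increasing equilibrium of the
sequential first-price auction in closed form. Its prices form a strict
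supermartingale for every continuous full-support value distribution, any
numbers of bidders and objects, and arbitrarily weak conservatism. In thick
markets, prices converge to an explicit, strictly decreasing path. By contrast,
the law of one price holds in thick markets of Bayesian expected utility
maximizers, whatever their attitude to risk.
\end{abstract}

\section{Introduction}

When identical objects are auctioned one after another to risk-neutral bidders
with unit demands and independent private values, equilibrium prices form a
martingale \citep{weber,mw}. Observed prices usually fall. \citet{ash}
documented this for wine, and the pattern has since been found for condominiums
\citep{ag}, for roses sold by Dutch auction \citep{vdb}, and in the laboratory
\citep{ko}. It is known as the declining price anomaly, and there is no agreed
explanation for it; see \citet{kkp} for a recent list of candidates.

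The leading explanations change the bidders' preferences, their initial
beliefs, or the market. This leaves two theoretical questions. First, can
prices fall in every round, for every value distribution, when bidders are risk
neutral, know that distribution, and face exactly the benchmark market? Second,
can the decline survive when there are many bidders and many objects, so that
almost no uncertainty about the market-clearing price remains? We answer both
questions affirmatively. The one assumption we relax is that bidders draw the
full inference from the prices they see.

Section \ref{sec:model} presents the model. Each winning bid is announced, and
it reveals that all remaining bidders have lower values than the winner. A
\emph{conservative} bidder moves his belief about each rival in this direction,
but not all the way. In our leading example, his new belief puts weight $\chi$
on his old belief and weight $1-\chi$ on its Bayesian update.

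Section \ref{sec:general} contains the main results. Conservative beliefs
depend on the whole sequence of past prices, so the usual history-independent
equilibrium is not available. We show that the history disappears from the
bidder's problem when values are measured in quantiles of the current belief.
This yields existence, uniqueness, and a formula for bids (Proposition
\ref{prop:eq}). A coupling of consecutive rounds then shows that the current
price almost surely exceeds the conditional expectation of the next one
(Proposition \ref{prop:decline}). The intuition is that a conservative bidder
underestimates how quickly competition weakens as the strongest rivals leave.
He pays too much to avoid waiting, and the error is larger when more rounds
remain.

Section \ref{sec:app} turns to applications. Suppose that there are $n$
bidders, with value distribution $F$, and about $qn$ objects. With Bayesian
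bidders, all prices converge to the competitive price $F^{-1}(1-q)$ as $n$
grows, for any utility function (Proposition \ref{prop:oneprice}). In our
leading example, the price in round $tn$ converges instead to
\[
F^{-1}\big((1-t)^{\chi}(1-q)^{1-\chi}\big),\qquad 0\le t\le q,
\]
which is strictly decreasing in $t$ (Proposition \ref{prop:thick}). We also
treat second-price auctions.

The closest earlier results keep the benchmark market and alter preferences.
\citet{mv} obtain declining prices from risk aversion, under nondecreasing
absolute risk aversion. \citet{mez} obtains them from aversion to price risk,
and \citet{hz} from risk aversion with log-supermodular marginal utility.
Proposition \ref{prop:oneprice} shows that, with private values, declines of
these kinds vanish in thick markets. \citet{ros} derives declining prices from
expectations-based loss aversion. His bidders become less aggressive after a
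high price, whereas ours become more aggressive (Proposition \ref{prop:cs}).
Closest in spirit are \citet{gl}, who solve the sequential auction with maxmin
bidders in closed form. They show that prices form a supermartingale if the
worst-case belief dominates the true distribution in the reverse hazard rate
order. Our bidders start from the true distribution, so no such condition is
needed. Their pessimism arises in the course of the sale. Other explanations
alter the market, through a buyer's option \citep{bdm}, stochastically
equivalent objects \citep{bs,ew}, or uncertain supply \citep{jei}.

Conservatism in updating goes back to \citet{edw}, and the linear rule is
studied by \citet{eps} and \citet{ens}. It also describes \emph{cursed} players,
who partly neglect the link between others' actions and types \citep{er}.
Static cursedness has no effect under private values, but \citet{flp} show that
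it can have one when applied stage by stage. \citet{cl} develop a different
dynamic version and apply it to single-object clock auctions with common
values.

\section{The Model}\label{sec:model}

Section \ref{sub:auction} describes the auction, Section \ref{sub:update} the
updating rules, and Section \ref{sub:eq} the equilibrium concept.

\subsection{The Sequential Auction}\label{sub:auction}

There are $K$ identical objects and $n$ risk-neutral bidders, where
$2\le K<n$. Each bidder wants one object. Values are private and are drawn
independently from a commonly known distribution $F\in\mathcal G$. Here
$\mathcal G$ is the set of continuous, strictly increasing functions from
$[0,1]$ onto $[0,1]$.

In each round $k=1,\dots,K$, one object is sold by first-price auction. Bids
are nonnegative and ties are broken at random. The winner pays his bid and
leaves, and this price $P_k$ is announced. Losing bids are not disclosed, as in
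a Dutch auction. There is no discounting. A bidder who is present in round $k$
has $n-k$ rivals.

\subsection{Conservative Updating}\label{sub:update}

A bidder with \emph{belief} $G\in\mathcal G$ regards his rivals' values as
independent draws from $G$. Suppose he learns that the winner's value is $x>0$.
He had assigned probability $e=G(x)$ to a given rival's value being below $x$.
For a rival who lost, a Bayesian raises this probability to one. Our bidder
raises it to $\omega(e)$, and keeps the relative probabilities on either side
of $x$. His new belief $T(G,x)$ is therefore
\begin{equation}\label{eq:update}
T(G,x)(y)=
\begin{cases}
\dfrac{\omega(e)}{e}\,G(y)&\text{if }y\le x,\\[2ex]
\omega(e)+\big(1-\omega(e)\big)\dfrac{G(y)-e}{1-e}&\text{if }y>x.
\end{cases}
\end{equation}

\begin{definition}\label{def:rule}
A \emph{conservative rule} is a continuous, strictly increasing function
$\omega:(0,1]\to(0,1]$ such that
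\begin{enumerate}
\item[(i)] $e<\omega(e)<1$ for all $e\in(0,1)$, and
\item[(ii)] $\omega(ab)\ge\omega(a)\omega(b)$ for all $a,b\in(0,1]$.
\end{enumerate}
\end{definition}

Condition (i) says that the bidder updates, but too little. It implies that
$\omega(1)=1$ and $T(G,x)\in\mathcal G$. Condition (ii) says that one large
surprise moves him at least as much as two smaller surprises of the same
combined size. Bayes' rule is the boundary case $\omega\equiv1$.

The leading example is the \emph{$\chi$-cursed rule}
$\omega(e)=1-\chi+\chi e$, with $\chi\in(0,1)$. It satisfies (ii) because
$\omega(ab)-\omega(a)\omega(b)=\chi(1-\chi)(1-a)(1-b)$. It gives
\[
T(G,x)=\chi\,G+(1-\chi)\,G(\,\cdot\mid\text{value}\le x).
\]
This is the posterior of a bidder who thinks that, in each round, each rival's
bid is with probability $\chi$ a draw from the current distribution of bids,
unrelated to that rival's value.\footnote{This is the stagewise rule of
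\citet[Lemma 1]{flp}, except that we apply it to each rival separately, while
they apply it to the profile of all rivals. Our version keeps beliefs
independent across rivals.} Another example is $\omega(e)=e^{\chi}$.

Write $\gamma(e)=\omega(e)/e\ge1$. For $a<1$, Definition \ref{def:rule} gives
$\gamma(ae)\ge\gamma(a)\gamma(e)>\gamma(e)$. Hence $\gamma$ is strictly
decreasing.

\subsection{Equilibrium}\label{sub:eq}

A history $h$ is a list of past prices. A \emph{symmetric increasing strategy}
assigns to each history a continuous, strictly increasing bid function $b_h$ on
$[0,1]$. It induces beliefs as follows. At the empty history the belief is $F$.
If the price after $h$ is $p=b_h(x)$ with $x\in(0,1]$, then
$G_{h,p}=T(G_h,x)$. After any other price the belief is
unchanged.\footnote{Such prices have probability zero, both objectively and in
the bidders' view. Any other choice of beliefs in $\mathcal G$ there gives the
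same equilibrium path.}

At history $h$, a bidder expects the highest rival bid to be $b_h(X)$, where
$X$ has distribution $G_h^{\,n-k}$. He evaluates later rounds using the beliefs
he will then hold. He thus maximizes expected payoff against one fixed
perceived process of rival bids, and his plans are time consistent.

\begin{definition}
An \emph{equilibrium} is a symmetric increasing strategy that maximizes this
perceived expected payoff for every value at every history.
\end{definition}

\section{General Properties of Equilibrium}\label{sec:general}

Fix a conservative rule. Let $A_1,\dots,A_K$ be independent auxiliary random
variables, also independent of the bidders' values, with
$\Pr(A_k\le a)=a^{n-k}$. Define
\begin{equation}\label{eq:Z}
\psi(e,z)=\min\Big\{e,\frac{z}{\gamma(e)}\Big\}
=e\min\Big\{1,\frac{z}{\omega(e)}\Big\},\qquad
Z_{K+1}=1,\qquad Z_k=\psi(A_k,Z_{k+1}),
\end{equation}
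with $\psi(0,z)=0$. For $z>0$, the function $\psi(\cdot,z)$ is continuous and
strictly increasing.

Consider a bidder who holds belief $G$ in round $k$ and never wins. He
perceives the values of the successive winners to be $X_k,\dots,X_K$, where
\[
\hat G_k=G,\qquad X_j=\hat G_j^{-1}(A_j),\qquad \hat G_{j+1}=T(\hat G_j,X_j).
\]
This sequence need not decrease, because he never rules out that a stronger
rival remains. What matters to him is its minimum. Put $M_{K+1}=1$ and
$M_j=\min\{X_j,M_{j+1}\}$. The next lemma shows that, in quantiles of the
current belief, this minimum depends on neither the history nor $F$.

\begin{lemma}\label{lem:min}
$M_k=G^{-1}(Z_k)$.
\end{lemma}

\begin{proof}
We show by backward induction that $\hat G_j(M_j)=Z_j$. This holds for
$j=K+1$. By the induction hypothesis and \eqref{eq:update},
\[
\hat G_{j+1}(M_j)=\min\{\hat G_{j+1}(X_j),Z_{j+1}\}=\min\{\omega(A_j),Z_{j+1}\}.
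\]
Since $M_j\le X_j$, the left side equals $\gamma(A_j)\hat G_j(M_j)$. Dividing
by $\gamma(A_j)$ gives $\hat G_j(M_j)=Z_j$.
\end{proof}

\begin{proposition}\label{prop:eq}
There is a unique equilibrium. In round $k$, at a history with belief $G$, a
bidder with value $v>0$ bids
\begin{equation}\label{eq:bid}
\beta_k(v;G)=\E[M_k\mid X_k\le v]
=\E\Big[G^{-1}\big(\psi(G(v)A_k,Z_{k+1})\big)\Big],
\end{equation}
and $\beta_k(0;G)=0$. His perceived expected payoff is
$W_k(v;G)=\E(v-M_k)^+$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

Let $V_1>\dots>V_n$ be the realized values in decreasing order, and put
$U_k=F(V_k)$. Because bids are increasing, round $k$ is won by the bidder with
value $V_k$. The allocation is thus efficient, and by \eqref{eq:bid} no winner
pays more than his value. The prices $P_1,\dots,P_k$ carry the same information
as $V_1,\dots,V_k$.

Let $G_k$ be the belief in round $k$ on the equilibrium path, and let
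$g_k=G_k(V_k)$ be the winner's perceived quantile. This single number
summarizes the effect of the history on the price.

\begin{lemma}\label{lem:price}
Almost surely $g_1=U_1$ and $g_{k+1}=\omega(g_k)\,U_{k+1}/U_k$. Moreover
$P_k=\pi_k(U_k,g_k)$, where
\begin{equation}\label{eq:price}
\pi_k(u,g)=\E\left[F^{-1}\left(uA_k\min\Big\{1,\frac{Z_{k+1}}{\omega(gA_k)}\Big\}\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
We claim that $G_k(y)=g_kF(y)/U_k$ for $y\le V_k$. This is clear for $k=1$. If
it holds for $k$, then \eqref{eq:update} gives
$G_{k+1}(y)=\omega(g_k)F(y)/U_k$ for $y\le V_k$. This proves both the recursion
and the claim for $k+1$. Hence $G_k^{-1}(z)=F^{-1}(U_kz/g_k)$ for $z\le g_k$.
Substituting into \eqref{eq:bid} gives \eqref{eq:price}.
\end{proof}

We can now prove the main result. Expectations of prices are always taken under
the true distribution of values.

\begin{proposition}\label{prop:decline}
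For every conservative rule, every $F\in\mathcal G$, and all $2\le K<n$,
\[
\E[P_{k+1}\mid P_1,\dots,P_k]<P_k\quad\text{almost surely, for }k=1,\dots,K-1.
\]
\end{proposition}

\begin{proof}
Condition on $V_1,\dots,V_k$, and write $u=U_k$ and $g=g_k$. Almost surely both
lie in $(0,1)$. Abbreviate $a=A_k$, $b=A_{k+1}$ and $z=Z_{k+2}$. Substituting
$Z_{k+1}=\psi(b,z)$ into \eqref{eq:price} gives $P_k=\E F^{-1}(uR)$, where
\begin{equation}\label{eq:R}
R=\min\left\{a,\ \frac{ab}{\omega(ga)},\ \frac{abz}{\omega(ga)\,\omega(b)}\right\}.
\end{equation}

Conditionally, $U_{k+1}$ is the largest of $n-k$ independent uniform variables
on $[0,u]$. By Lemma \ref{lem:price}, the pair $(U_{k+1},g_{k+1})$ is therefore
distributed as $(ua,\omega(g)a)$. Applying \eqref{eq:price} in round $k+1$, the
conditional expectation of $P_{k+1}$ is $\E F^{-1}(uR')$, where
\begin{equation}\label{eq:Rprime}
R'=\min\left\{ab,\ \frac{abz}{\omega\big(\omega(g)ab\big)}\right\}.
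\end{equation}

Almost surely $a,b\in(0,1)$ and $z>0$. The first two terms in \eqref{eq:R} then
strictly exceed $ab$. The third strictly exceeds the second term in
\eqref{eq:Rprime}, because conditions (i) and (ii) give
\[
\omega\big(\omega(g)ab\big)>\omega(gab)\ge\omega(ga)\,\omega(b).
\]
Thus $R>R'$ almost surely. Since $F^{-1}$ is strictly increasing, the result
follows.
\end{proof}

With Bayesian bidders, the price in round $k$ is $\E[V_{K+1}\mid V_k]$
\citep{weber,mw}. Conservative bidders approach this benchmark from above.

\begin{corollary}\label{cor:revenue}
Almost surely, $P_K=\E[V_{K+1}\mid V_K]$ and $P_k>\E[V_{K+1}\mid V_k]$ for all
$k<K$. In particular, expected revenue strictly exceeds $K\,\E V_{K+1}$, the
revenue of the simultaneous Vickrey auction.
\end{corollary}

\begin{proof}
Since $Z_{K+1}=1$, formula \eqref{eq:price} gives
$\pi_K(u,g)=\E F^{-1}(uA_K)$. This is the first statement. Iterating
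Proposition \ref{prop:decline} gives
$P_k>\E[P_K\mid V_1,\dots,V_k]=\E[V_{K+1}\mid V_k]$, where the equality is the
Markov property of order statistics.
\end{proof}

\noindent\textbf{Example 1.} Take three bidders, two objects, uniform values,
and the $\chi$-cursed rule. Then $Z_2$ is uniform, so
$\E\psi(e,Z_2)=e\,(1-\omega(e)/2)$. On the equilibrium path, the bids in the
two rounds are
\[
\frac v3+\chi\Big(\frac v3-\frac{v^2}{4}\Big)\qquad\text{and}\qquad\frac v2 .
\]
The expected prices are $\E P_1=\frac14+\frac{\chi}{10}$ and $\E P_2=\frac14$.

\bigskip

It is natural to ask whether underreaction alone, that is, condition (i),
already implies Proposition \ref{prop:decline}. It does not. The rule in the
next claim doubles the odds of the event that the bidder has learned.

\begin{claim}\label{claim:sharp}
Let $\omega(e)=2e/(1+e)$, which satisfies (i) but not (ii). Let $n=4$ and
$K=3$. There is still a unique equilibrium, but for some $F\in\mathcal G$ we
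have $\E[P_2\mid P_1]>P_1$ with positive probability.
\end{claim}

\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

The model also has sharp comparative statics. The second one below separates it
from the Bayesian benchmark, where bids do not depend on past prices. It also
separates it from loss aversion, where the dependence has the opposite sign
\citep{ros}.

\begin{proposition}\label{prop:cs}
The following hold on the equilibrium path.
\begin{enumerate}
\item Let $\tilde\omega$ and $\omega$ be conservative rules with
$\tilde\omega<\omega$ on $(0,1)$. For almost every realization of values, every
price except the last is strictly higher under $\tilde\omega$.
\item In each round $k$ with $1<k<K$, the bid of a value $v\in(0,V_{k-1})$ is
strictly increasing in each of $V_1,\dots,V_{k-1}$. In round $K$ it does not
depend on them.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:general}.
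\end{proof}

\section{Applications}\label{sec:app}

\subsection{Thick Markets}

Fix $F$, and let $n\to\infty$ with $K/n\to q\in(0,1)$. The competitive price is
$p^*=F^{-1}(1-q)$.

We first record what attitudes to risk can achieve. For the next proposition
only, bidders are Bayesian and bids lie in $[0,1]$. A bidder with value $v$
obtains utility $u(v,p)$ from buying at price $p$, and zero from not buying.
The function $u$ does not depend on $n$. It is continuous on $[0,1]^2$ and
strictly decreasing in $p$, and $u(v,v)=0$. Thus $v$ is a reservation price,
and the curvature of $u$ is unrestricted.

\begin{proposition}\label{prop:oneprice}
Take any sequence of Bayesian Nash equilibria in symmetric increasing
strategies in which bids never exceed values. Then
$\max_{k\le K}|P_k-p^*|\to0$ in probability.
\end{proposition}

\begin{proof}
See Appendix \ref{app:app}.
\end{proof}

The argument is the familiar one from arbitrage. A Bayesian knows that he can
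almost certainly buy near $p^*$ in the last round, so there is no risk left to
insure against. A conservative bidder is also nearly certain about the last
price, but he is wrong about it. His error in each round is of order $1/n$, and
these errors accumulate over a number of rounds of order $n$.

\begin{proposition}\label{prop:thick}
Every conservative rule has a left derivative $\theta=\omega'(1)\in(0,1]$. In
equilibrium,
\[
\max_{k\le K}\left|P_k-F^{-1}\Big(\big(1-\tfrac kn\big)^{\theta}(1-q)^{1-\theta}\Big)\right|
\to0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:app}.
\end{proof}

For the $\chi$-cursed rule, $\theta=\chi$. In quantiles, the limit price is a
weighted geometric mean of the winner's value and the competitive price. As
$\theta$ rises from zero to one, the outcome moves from a single competitive
price to perfect price discrimination.

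\bigskip

\noindent\textbf{Example 2.} With uniform values, the ratio of the first price
to the last converges to $(1-q)^{-\theta}$. If half of the bidders are served
and $\theta=0.2$, the sale opens about $15\%$ above its closing price.

\subsection{Second-Price Auctions}

Suppose now that each winner pays the second-highest bid, and that the winning
bid is announced. Histories are lists of winning bids, and beliefs are updated
from these alone, as in Section \ref{sec:model}.

\begin{proposition}\label{prop:second}
The sequential second-price auction has a unique equilibrium, with bids
\[
\varphi_k(v;G)=\E\Big[G^{-1}\big(\psi(G(v),Z_{k+1})\big)\Big].
\]
Conditional on $V_1,\dots,V_k$, its expected price in round $k$ equals the
price $P_k$ of the first-price auction. In particular, expected prices strictly
decrease from each round to the next.
\end{proposition}

\begin{proof}
See Appendix \ref{app:app}.
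\end{proof}

Conservatism therefore preserves revenue equivalence between the two sequential
formats, round by round. By Corollary \ref{cor:revenue}, it breaks their
equivalence with the simultaneous sale.

\section{Concluding Remarks}

An arbitrarily small amount of conservatism turns the price martingale of the
benchmark model into a strict supermartingale. This requires no condition on
the shape of the value distribution or on the numbers of bidders and objects.
Unlike the effect of risk aversion, the decline persists in thick markets.

These results show that conservatism suffices for the anomaly. They do not show
that it causes the anomaly in any given market. That is an empirical question,
and the model suggests how to approach it. In an experiment with known values,
the decline should persist when the market is replicated, and bids in
intermediate rounds should rise with the previous price. Bids in the last round
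should show no such dependence.

The analysis has three limits. Uniqueness is proved only among symmetric
increasing strategies. We have not treated auctions in which the winning bid
stays secret, where beliefs would depend on a bidder's own past bids. Finally,
all bidders use the same rule. If some were Bayesian they would tend to buy
late, and how far this flattens the price path remains open.

\appendix

\section{Proofs for Section \ref{sec:general}}\label{app:general}

\subsection*{Proof of Proposition \ref{prop:eq}}

The event $X_k\le v$ is the event $A_k\le G(v)$. Conditional on it, $A_k$ is
distributed as $G(v)A_k$ and is still independent of $Z_{k+1}$. By Lemma
\ref{lem:min}, the two expressions in \eqref{eq:bid} agree. The second shows
that $\beta_k(\cdot;G)$ is continuous and strictly increasing on $[0,1]$.

We proceed by backward induction, starting from $W_{K+1}=0=(v-M_{K+1})^+$. Fix
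a history in round $k$ with belief $G$. Suppose that at every history in round
$k+1$, with belief $G'$, the optimal perceived payoff is $W_{k+1}(\cdot;G')$.
Write $X=X_k$ and $H=G^{\,n-k}$, and put
\[
w(v,x)=W_{k+1}\big(v;T(G,x)\big)=\E\big[(v-M_{k+1})^+\mid X=x\big].
\]
This function is nondecreasing in $v$.

Suppose the rivals use a continuous, strictly increasing bid function $b$. A
bidder with value $v$ who bids $b(z)$ and continues optimally obtains
\begin{equation}\label{eq:payoff}
\Pi(v,z)=vH(z)-\tau(z)+\E\big[w(v,X)\one\{X>z\}\big],
\end{equation}
where $\tau(z)=H(z)b(z)$ is his expected payment in the current round.

\medskip\noindent\textbf{Step 1: Existence.}
For $b=\beta_k(\cdot;G)$, the expected payment is
$\tau^*(z)=\E[M_k\one\{X\le z\}]$. Hence
\[
\Pi(v,z)=\E\big[(v-M_k)\one\{X\le z\}+(v-M_{k+1})^+\one\{X>z\}\big].
\]
Since $M_k\le M_{k+1}$, the integrand is at most $(v-M_k)^+$. It attains this
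bound when $z=v$. Indeed, if $X\le v$ then $M_k\le v$. If $X>v$, then
$(v-M_k)^+=(v-M_{k+1})^+$, because $M_k=\min\{X,M_{k+1}\}$.

So $z=v$ is optimal and yields $W_k(v;G)$. Every bid outside the range of $b$
exceeds $b(1)$, which already wins with probability one, so no such bid is
profitable.

\medskip\noindent\textbf{Step 2: Uniqueness.}
Let $b$ be any equilibrium bid function at this history. For $v<v'$, the
inequalities $\Pi(v,v)\ge\Pi(v,v')$ and $\Pi(v',v')\ge\Pi(v',v)$ give
\[
\E\big[(v-w(v,X))\one\{v<X\le v'\}\big]\le\tau(v')-\tau(v)
\le\E\big[(v'-w(v',X))\one\{v<X\le v'\}\big].
\]
By Step 1, the same bounds hold for $\tau^*$. Since $w$ is nondecreasing in its
first argument, the difference $d=\tau-\tau^*$ satisfies
\[
|d(v')-d(v)|\le(v'-v)\big(H(v')-H(v)\big).
\]
Also $d(0)=0$. Summing over a partition of $[0,v]$ with mesh $\varepsilon$
gives $|d(v)|\le\varepsilon$, so $d\equiv0$. As $H>0$ on $(0,1]$, we obtain
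$b=\beta_k(\cdot;G)$ there, and at zero by continuity. The equilibrium payoff
is then $W_k(\cdot;G)$, which closes the induction. $\blacksquare$

\subsection*{Proof of Claim \ref{claim:sharp}}

The proofs of Proposition \ref{prop:eq} and of Lemmas \ref{lem:min} and
\ref{lem:price} use condition (ii) only to ensure that $\gamma$ is strictly
decreasing. Here $\gamma(e)=2/(1+e)$, so those results and formulas
\eqref{eq:R} and \eqref{eq:Rprime} remain valid. For $a,b\in(0,1)$ we have
$\gamma(a)\gamma(b)>\gamma(ab)$, because
\[
2(1+ab)-(1+a)(1+b)=(1-a)(1-b)>0.
\]

Take $k=1$, so that $g=u$, and consider first $u=1$. The variables $a$, $b$ and
$z$ are independent, with distribution functions $x^3$, $x^2$ and $x$. Also
\[
R\le\frac{z}{\gamma(a)\gamma(b)},\qquad R'=\min\Big\{ab,\frac{z}{\gamma(ab)}\Big\}.
\]
Note that $\gamma\le2$ and $\Pr(ab\le r)\le r^2\,\E a^{-2}=3r^2$. For
$0<r\le1/4$ it follows that
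\[
\Pr(R\le r)\ge r\,\E[\gamma(a)\gamma(b)],\qquad
\Pr(R'\le r)\le r\,\E\gamma(ab)+3r^2.
\]
Hence $\Pr(R>r)<\Pr(R'>r)$ for some small $r>0$.

The indicator of $(r,1]$ is a pointwise limit of functions in $\mathcal G$, and
$\mathcal G$ is closed under taking inverses. By bounded convergence, there is
$F\in\mathcal G$ with $\E F^{-1}(R)<\E F^{-1}(R')$. Both $P_1$ and
$\E[P_2\mid P_1]$ are continuous functions of $U_1$. So the strict inequality
persists for all $U_1$ close to one. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:cs}}

\textbf{Part 1.} Use the same values and auxiliary variables for both rules.
Forward induction in Lemma \ref{lem:price} gives $\tilde g_k\le g_k$. Backward
induction in \eqref{eq:Z} gives $\tilde Z_k\ge Z_k$. Thus, almost surely,
\[
\frac{\tilde Z_{k+1}}{\tilde\omega(\tilde g_kA_k)}>\frac{Z_{k+1}}{\omega(g_kA_k)}.
\]
For $k<K$, the right side is below one with positive probability, because
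$Z_{k+1}\le A_{k+1}$. Formula \eqref{eq:price} then gives $\tilde P_k>P_k$.

\medskip\noindent\textbf{Part 2.} Put $s_k=g_k/U_k$. By Lemma \ref{lem:price},
$s_1=1$ and
\[
s_{k+1}=\frac{\omega(s_kU_k)}{U_k}=s_k\,\gamma(s_kU_k).
\]
The first expression is strictly increasing in $s_k$, and the second is
strictly decreasing in $U_k$. So $s_k$ is a function of $U_1,\dots,U_{k-1}$
that is strictly decreasing in each argument.

The proof of Lemma \ref{lem:price} shows that $G_k=s_kF$ on $[0,V_{k-1}]$. A
value $v$ in this interval therefore bids $\pi_k(F(v),s_kF(v))$. As in Part 1,
$\pi_k(u,g)$ is strictly decreasing in $g$ when $k<K$. It does not depend on
$g$ when $k=K$. $\blacksquare$

\section{Proofs for Section \ref{sec:app}}\label{app:app}

\subsection*{Proof of Proposition \ref{prop:oneprice}}

Fix $\eta>0$ with $0<p^*-\eta$ and $p^*+\eta<1$, and let $\bar u=\max|u|$. Fix
a bidder $i$, and let $Y$ be the $K$-th highest of his rivals' values. Let $N$
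be the event $|Y-p^*|\ge\eta/4$. Since $F$ is strictly increasing and
$K/n\to q$, Hoeffding's inequality gives $\Pr(N)\le e^{-cn}$ for some $c>0$ and
all large $n$. Rivals' bids are almost surely positive, so a zero bid almost
surely loses.

\medskip\noindent\textbf{Step 1: No price is high.}
Let $D$ be the event that, in equilibrium, $i$ buys at a price above
$p^*+\eta$. Consider the following deviation, which departs from equilibrium
only once the prescribed bid exceeds $p^*+\eta$.
\begin{itemize}
\item If this happens in round $K$, he bids $p^*+\eta/2$.
\item If it happens earlier, he bids zero. The announced price tells him
whether the prescribed bid would have won. If it would not, the history is
unchanged and he continues in the same way. If it would, he bids zero until
round $K$, and then bids $p^*+\eta/2$.
\end{itemize}

Outside $D$, his payoff is almost surely unchanged. On $D\setminus N$, the
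$K-1$ strongest rivals have left by round $K$. The remaining rivals bid at most
$Y<p^*+\eta/2$, so he wins. His gain is then at least
\[
\kappa=\min_v\big[u(v,p^*+\eta/2)-u(v,p^*+\eta)\big]>0.
\]
On $N$, he loses at most $2\bar u$. As the deviation is unprofitable,
$\Pr(D)\le(1+2\bar u/\kappa)e^{-cn}$. Summing over the $n$ bidders shows that
$\Pr(\max_kP_k>p^*+\eta)\to0$.

\medskip\noindent\textbf{Step 2: No price is low.}
Let $I=[p^*-\eta/2,\,p^*-\eta/4]$ and fix a round $k$. If $i$'s value $v_i$
lies in $I$ and $N$ fails, he wins nothing in equilibrium. The event $v_i\in I$
thus contributes at most $\bar u\,e^{-cn}$ to his equilibrium payoff.

Suppose that, whenever $v_i\in I$, he instead bids $p^*-\eta$ in round $k$ and
zero in all other rounds. This never gives negative utility. If $N$ fails, the
first $k-1$ rounds unfold as in equilibrium. If also $P_k<p^*-\eta$ in
equilibrium, he wins round $k$ and obtains at least
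$\kappa'=\min_{v\in I}u(v,p^*-\eta)>0$. Hence
\[
\Pr(v_i\in I,\ P_k<p^*-\eta)\le(1+\bar u/\kappa')e^{-cn}.
\]
Sum this over $i$ and $k$. With probability tending to one, some bidder's value
lies in $I$. Therefore $\Pr(\min_kP_k<p^*-\eta)\to0$. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:thick}}

All limits of random variables below are in probability.

\medskip\noindent\textbf{Step 1: The derivative.}
For $\xi>0$, let $\lambda(\xi)=-\log\omega(e^{-\xi})$. By Definition
\ref{def:rule}, $\lambda$ is increasing and subadditive, and
$0<\lambda(\xi)<\xi$. Put $\theta=\sup_{\xi>0}\lambda(\xi)/\xi\in(0,1]$. For
any $a>0$ we have $\lambda(a)\le\lceil a/\xi\rceil\lambda(\xi)$. So
$\liminf_{\xi\to0}\lambda(\xi)/\xi\ge\lambda(a)/a$. It follows that
$\lambda(\xi)/\xi\to\theta$ as $\xi\to0$, which is equivalent to
$\omega'(1)=\theta$.

\medskip\noindent\textbf{Step 2: The auxiliary variables.}
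The variables $\xi_j=-\log A_j$ are independent and exponential, with means
$1/(n-j)$. Since $(n-K)/n\to1-q>0$, a union bound gives $\max_j\xi_j\to0$. Thus
$A_*=\min_jA_j\to1$. The variances of the $\xi_j$ sum to $O(1/n)$, so
Kolmogorov's maximal inequality gives
\begin{equation}\label{eq:sum}
\max_{k\le K}\Big|\sum_{j=k+1}^K\xi_j-\log\frac{n-k}{n-K}\Big|\to0.
\end{equation}

Let $\Gamma_k=\prod_{j=k}^K\gamma(A_j)$, with $\Gamma_{K+1}=1$. As
$\gamma\ge1$, backward induction in \eqref{eq:Z} gives
\[
A_*/\Gamma_k\le Z_k\le1/\Gamma_k .
\]
Moreover $\log\gamma(A_j)=\xi_j-\lambda(\xi_j)$. By Step 1, this equals
$(1-\theta+o(1))\xi_j$, uniformly in $j$. The logarithms in \eqref{eq:sum} are
uniformly bounded, so
\begin{equation}\label{eq:Zlimit}
\max_{k\le K}\Big|Z_{k+1}-\Big(\frac{1-q}{1-k/n}\Big)^{1-\theta}\Big|\to0.
\end{equation}

\medskip\noindent\textbf{Step 3: The equilibrium path.}
By the Glivenko--Cantelli theorem, $\max_{k\le K}|U_k-(1-k/n)|\to0$. Put
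$U_0=1$. The ratio $U_k/U_{k-1}$ has distribution function $x^{n-k+1}$, so a
union bound gives $\min_{k\le K}U_k/U_{k-1}\to1$.

Fix $a\in(0,1)$. Since $a/\omega(a)<1$, with probability tending to one all
these ratios are at least $a/\omega(a)$. On that event $g_1\ge a$. Also,
$g_k\ge a$ implies
\[
g_{k+1}=\omega(g_k)\frac{U_{k+1}}{U_k}\ge\omega(a)\cdot\frac{a}{\omega(a)}=a .
\]
Hence $\min_{k\le K}g_k\to1$.

\medskip\noindent\textbf{Step 4: Prices.}
The integrand in \eqref{eq:price} takes values in $[0,1]$. It is a uniformly
continuous function of $(u,g,A_k,Z_{k+1})$ on the region where $g,A_k\ge1/2$.
By Steps 2 and 3, we may replace these four arguments by $1-k/n$, $1$, $1$, and
the deterministic term in \eqref{eq:Zlimit}. The resulting error in $P_k$ tends
to zero uniformly in $k\le K$. That deterministic term is at most $1+o(1)$, and
\[
\Big(1-\frac kn\Big)\Big(\frac{1-q}{1-k/n}\Big)^{1-\theta}
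=\Big(1-\frac kn\Big)^{\theta}(1-q)^{1-\theta}.
\]
This gives the stated limit. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:second}}

The function $\varphi_k(\cdot;G)$ is continuous and strictly increasing, and it
vanishes at zero. If the rivals use a bid function $b$, the payoff from bidding
$b(z)$ is again \eqref{eq:payoff}, now with $\tau(z)=\E[b(X)\one\{X\le z\}]$.
Bids above $b(1)$ are equivalent to $b(1)$.

By Lemma \ref{lem:min}, $\varphi_k(x;G)=\E[M_k\mid X=x]$. So the choice
$b=\varphi_k(\cdot;G)$ gives $\tau=\tau^*$, and Step 1 of the proof of
Proposition \ref{prop:eq} shows that it is an equilibrium. Step 2 shows that
every equilibrium has $\tau=\tau^*$. Since $b$ is continuous and $H$ is
strictly increasing, this forces $b=\varphi_k(\cdot;G)$.

The winners, and hence the beliefs $G_k$, are the same as in the first-price
auction. The price in round $k$ is $\varphi_k(V_{k+1};G_k)$. Given
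$V_1,\dots,V_k$, the quantile $G_k(V_{k+1})=g_kU_{k+1}/U_k$ is distributed as
$g_kA_k$. By \eqref{eq:bid}, the conditional expected price is
$\beta_k(V_k;G_k)=P_k$. The last statement now follows from Proposition
\ref{prop:decline}. $\blacksquare$

\end{document}
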